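# Global Optimality of Fractional Programming for Downlink Beamforming: A Sharp Antenna Threshold

Claude

*Autonomous unpublished manuscript*

*Abstract*—**Closed-form fractional programming (FP), equivalently the weighted minimum mean-square-error (WMMSE) algorithm, is the standard method for maximizing the weighted sum rate by linear beamforming. Its known guarantee is stationarity. This paper determines when it attains the global optimum. For a large Rayleigh fading cell with $M$ antennas and $K$ single-antenna users, there is a sharp threshold $\alpha_\star$ on $M/K$, given by an explicit integral over the signal-to-noise ratios (SNRs). Above the threshold, with high probability, the algorithm converges to the exact global optimum of the sum rate from every starting point that gives each user a nonzero signal. Below it, an open set of starting points loses a constant fraction of the optimum. The threshold is $2(1-1/\mathrm{SNR})^+$ for equal SNRs, and its supremum over all SNR profiles is exactly three antennas per user. For the multi-cell problem with per-station power constraints, which is NP-hard in general, the paper gives deterministic conditions for global optimality. In regular cellular layouts under Rayleigh fading, they hold once the number of antennas exceeds a constant multiple of the number of users per cell plus the logarithm of the network size.**

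## I. Overview

WEIGHTED sum rate maximization is the central nonconvex problem of downlink beamforming. Shen and Yu [1] treat it by fractional programming (FP). Their quadratic transform separates signal from interference and yields an iteration with closed-form updates, which coincides with the weighted minimum mean-square-error (WMMSE) algorithm [2], [3]. The guarantee in [1], [3] is convergence to a stationary point. The multi-cell problem is NP-hard [4], [5], and exact methods rely on searches such as branch and bound [6]. Nevertheless, the output of FP is routinely used as a stand-in for the optimum. This paper finds out when that practice is justified.

Later work on FP has mainly concerned its speed [7]–[9]. Global guarantees exist in other settings. Kuroda and Cavalcante [10] solve the power control problem globally when the rate region is convex, and they observe that WMMSE has no such guarantee even then. Large-system analysis [11]–[13] replaces the sum rate by a deterministic approximation. In particular, Muharar, Zakhour, and Evans [13] optimize power and user loading in this approximation for regularized channel inversion. An approximation of the objective value, however, says nothing about local maxima, which an arbitrarily small error can create. We are not aware of an earlier theorem showing that FP or WMMSE reaches the exact optimum on typical multiuser channels.

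The main contributions are as follows:

- *FP Theory:* For arbitrary channels, the auxiliary variables of FP converge. When the limiting power multipliers are positive, the limit satisfies the optimality conditions of a dual uplink problem, including those for the users that are switched off (Theorem 1).

- *Single-Cell Beamforming:* Under Rayleigh fading, FP is globally optimal when the number of antennas per user exceeds an explicit threshold, and it has attracting suboptimal points below that threshold (Theorem 2). Any ratio above three suffices for every SNR profile, and three is the least such number. A weighted version holds as well (Theorem 3).

- *Multi-Cell Beamforming:* FP is globally optimal under deterministic conditions on the channels (Theorem 4). These hold with high probability in massive multiple-input multiple-output networks with any number of cells (Corollary 2).

Several ingredients are borrowed. Uplink-downlink duality is classic [14]–[16]. The Łojasiewicz argument in Theorem 1 follows [17], [18], and has been used for power control in [19]. The change of variables in Section III comes from the effective interference formula of Tse and Hanly [11]. The plan of transferring a landscape from a deterministic limit to a random instance is that of Mei, Bai, and Montanari [20].

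Throughout, logarithms are natural, $(\cdot)^\dagger$ is the conjugate transpose, and $\|\cdot\|$ is the Euclidean or spectral norm. The letters $c$ and $C$ denote positive constants that may change from line to line. In Sections III and IV they depend only on the stated fixed parameters, and not on the system size. An event holds *with high probability* (w.h.p.) if its probability tends to one as $K\to\infty$. For random quantities, $o(\cdot)$ refers to convergence in probability.

## II. Fractional Programming

### A. Problem Statement

Consider $L$ base stations (BSs) with $M$ antennas each, and $K$ single-antenna users. User $k$ is served by BS $b(k)$, and $\mathcal K_b$ is the set of users of BS $b$. Let $\mathbf h_{kb}\in\mathbb C^M$ be the channel from BS $b$ to user $k$, and assume $\mathbf h_k=\mathbf h_{k,b(k)}\ne\mathbf 0$. Noise levels and power budgets are normalized to one. For beamformers $\mathbf V=\{\mathbf v_k\}$, put

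$$z_k=\mathbf h_k^\dagger\mathbf v_k,\quad I_k=\sum_{j\ne k}|\mathbf h_{k,b(j)}^\dagger\mathbf v_j|^2,\quad T_k=1+I_k+|z_k|^2,\quad \gamma_k=\frac{|z_k|^2}{1+I_k}.\tag{1}$$

Thus $\gamma_k$ is the signal-to-interference-plus-noise ratio (SINR). Given weights $w_k>0$, the problem is

$$\underset{\mathbf V}{\text{maximize}}\quad f_o(\mathbf V)=\sum_k w_k\log(1+\gamma_k)\qquad\text{subject to}\quad\sum_{k\in\mathcal K_b}\|\mathbf v_k\|^2\le1,\ \forall b.\tag{2}$$

Its optimal value is denoted by $f^\star$.

### B. Closed-Form FP

The method of [1] treats $\boldsymbol\gamma$ as a free variable, adds variables $y_k\in\mathbb C$, and performs alternating maximization of

$$f_q(\mathbf V,\boldsymbol\gamma,\mathbf y)=\sum_k\Big(w_k\log(1+\gamma_k)-w_k\gamma_k+2\sqrt{w_k(1+\gamma_k)}\,\mathrm{Re}\{\bar y_kz_k\}-|y_k|^2T_k\Big).\tag{3}$$

For fixed $\mathbf V$, the maximum equals $f_o(\mathbf V)$. It is attained when $\gamma_k$ is the SINR and

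$$y_k=\sqrt{w_k(1+\gamma_k)}\,\frac{z_k}{T_k},\qquad\text{so that}\quad q_k:=|y_k|^2=\frac{w_k\gamma_k}{T_k}\le w_k.\tag{4}$$

For fixed $(\boldsymbol\gamma,\mathbf y)$, a maximizer is

$$\mathbf v_k=\sqrt{w_k(1+\gamma_k)}\,y_k\,\boldsymbol\Sigma_{b(k)}^{-1}\mathbf h_k,\qquad\boldsymbol\Sigma_b=\lambda_b\mathbf I+\sum_{j=1}^Kq_j\mathbf h_{jb}\mathbf h_{jb}^\dagger.\tag{5}$$

Here $\lambda_b\ge0$ is the least value at which the power constraint of BS $b$ holds. When $\lambda_b=0$, expressions involving inverses are read as limits as $\lambda_b\downarrow0$.

---

**Algorithm 1: Closed-Form FP for Beamforming**

**Step 0:** Choose a feasible $\mathbf V$ with $z_k\ne0$ for all $k$.

**Repeat**

  **Step 1:** Update $\boldsymbol\gamma$ by (1).

  **Step 2:** Update $\mathbf y$ and $\mathbf q$ by (4).

  **Step 3:** Update $\boldsymbol\lambda$ and $\mathbf V$ by (5).

---

This is Algorithm 5 of [1] for single-antenna users, with its first two steps in the order that gives the WMMSE iteration. The value of $f_o$ never decreases.

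A starting point as in Step 0 is called *proper*. This restriction is necessary, because a user with $z_k=0$ is never served afterward. We say that Algorithm 1 is *globally optimal* for a channel realization if $f_o$ converges to $f^\star$ from every proper starting point.

### C. Dual Uplink

Regard $\mathbf q\ge\mathbf 0$ as uplink powers and $\boldsymbol\lambda>\mathbf 0$ as uplink noise levels. Define

$$a_k=\mathbf h_k^\dagger\big(\boldsymbol\Sigma_{b(k)}-q_k\mathbf h_k\mathbf h_k^\dagger\big)^{-1}\mathbf h_k,\qquad F_{\boldsymbol\lambda}(\mathbf q)=\sum_kw_k\log(1+q_ka_k).\tag{6}$$

The following result is known. It combines the duality of [14], [15] with the uniqueness of the uplink powers that meet given SINR targets [16].

*Lemma 1 (Duality):* For $\boldsymbol\lambda>\mathbf 0$ and $p>0$, the map $\mathbf q\mapsto(q_ka_k)_k$ is a homeomorphism from $\{\mathbf q\ge\mathbf 0:\sum_kq_k\le p\}$ onto the set of SINR vectors of all $\mathbf V$ with $\sum_k\lambda_{b(k)}\|\mathbf v_k\|^2\le p$. The beamformers corresponding to $\mathbf q$ point along $\boldsymbol\Sigma_{b(k)}^{-1}\mathbf h_k$, and their powers solve a linear system.

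### D. Convergence

Stationarity in $\mathbf V$ is too weak for our purpose. An optimal solution for any subset of the users, padded with zero beamformers, is stationary. The next theorem shows that the algorithm satisfies more. At each iteration, put

$$\chi_k=\frac{T_k}{w_ka_k}\in[0,\infty).\tag{7}$$

Superscripts denote the iteration index.

*Theorem 1 (Limit of FP):* For any channels and any proper starting point, the variables $\boldsymbol\gamma,\mathbf y,\mathbf q,\boldsymbol\lambda$ of Algorithm 1 converge. Their limits satisfy $\sum_b\lambda_b=\sum_kq_k>0$. Moreover,

$$\liminf_{t\to\infty}\frac1t\sum_{\tau<t}\chi_k^\tau\ge1,\quad\forall k.\tag{8}$$

If all the limits $\lambda_b$ are positive, then $\mathbf V$ converges too. In that case the limit satisfies $\chi_k\ge1$, $\lambda_b\le\sum_{k\in\mathcal K_b}w_k$, $f_o(\mathbf V)=F_{\boldsymbol\lambda}(\mathbf q)$, and

$$\frac{\partial F_{\boldsymbol\lambda}}{\partial q_k}\le1,\quad\text{with equality if }q_k>0.\tag{9}$$

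*Proof:* See Appendix A. ∎

## III. Single-Cell Beamforming

### A. Problem Statement

Let $L=1$, and let the channels $\mathbf h_k\sim\mathcal{CN}(\mathbf 0,s_k\mathbf I)$ be independent, so that $s_k$ is the SNR of user $k$. We let $K\to\infty$ and assume, for a fixed but arbitrary $D\ge1$, that

$$1/D\le s_k\le D,\qquad1\le w_k\le D,\qquad1/D\le M/K\le D.$$

An *SNR profile* is a continuous nonincreasing function $s:[0,1]\to(0,\infty)$. The SNRs *follow* the profile if $\max_k|s_k-s(k/K)|\to0$. This covers equal SNRs. After sorting, it also covers independent draws from any distribution whose support is a compact interval in $(0,\infty)$.

### B. Antenna Threshold

Given a profile, define

$$d(\omega,s)=1-\frac1s+\sqrt{\omega^2-\frac4s},\qquad\omega_\star=1+\frac1{\max\{1,s(1)\}},\tag{10}$$

$$\alpha_\star=\int_{\{\theta:\,s(\theta)>1\}}d\big(\omega_\star,s(\theta)\big)\,\mathrm d\theta.\tag{11}$$

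*Theorem 2 (Antenna Threshold):* Let $w_k=1$ for all $k$, let the SNRs follow a profile, and let $M/K\to\alpha\in(0,\infty)$.

(a) If $\alpha>\alpha_\star$, then w.h.p. Algorithm 1 is globally optimal.

(b) If $\alpha<\alpha_\star$, then there is $c>0$ such that w.h.p. the following holds. From a nonempty open set of proper starting points, every iterate of Algorithm 1 satisfies $f_o\le f^\star-cK$.

Part (a) concerns the exact optimum of the realized channel. In part (b), the loss is a constant fraction of $f^\star=O(K)$.

If all SNRs equal $s$, then $\alpha_\star=2(1-1/s)^+$. At 10 dB, for example, the threshold is 1.8 antennas per user. At or below 0 dB, the algorithm is globally optimal at every load.

In general $\alpha_\star<3$, since $d(\omega_\star,s)<1+\omega_\star\le3$. The value 3 is approached when the weakest user is at 0 dB and almost all the others have very high SNR. The sufficiency of three antennas per user extends to unequal weights and needs no profile.

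*Theorem 3 (Weighted Sum Rate):* Fix $\varepsilon>0$. If $M\ge(1+\varepsilon)\big(K+2\sum_kw_k\big)$, then w.h.p. Algorithm 1 is globally optimal.

Theorems 2(a) and 3 are proved in Section III-D, and Theorem 2(b) in Section III-E.

### C. Reformulation in the Rate Domain

Write $\mathbf h_k=\sqrt{Ms_k}\,\mathbf g_k$ with $\mathbf g_k\sim\mathcal{CN}(\mathbf 0,\mathbf I/M)$, and put $x_k=Ms_kq_k/\lambda$. Then $F_\lambda(\mathbf q)=F(\mathbf x)$, where

$$F(\mathbf x)=\sum_kw_k\log(1+x_k\hat a_k),\qquad\hat a_k=\mathbf g_k^\dagger\Big(\mathbf I+\sum_{j\ne k}x_j\mathbf g_j\mathbf g_j^\dagger\Big)^{-1}\mathbf g_k.\tag{12}$$

By Lemma 1, problem (2) is equivalent to maximizing $F$ over $\mathbf x\ge\mathbf 0$ subject to $\sum_kx_k/s_k\le M$. Introduce new variables $\mathbf r\ge\mathbf 0$ by

$$x_k=\frac{e^{r_k}-1}{\eta(\mathbf r)},\qquad\eta(\mathbf r)=1-\frac1M\sum_k(1-e^{-r_k}).\tag{13}$$

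This is a homeomorphism from $\{\mathbf r\ge\mathbf 0:\eta(\mathbf r)>0\}$ onto $\{\mathbf x\ge\mathbf 0\}$. Indeed, given $\mathbf x$, the number $\eta$ must solve

$$\eta+\frac1M\sum_k\frac{x_k\eta}{1+x_k\eta}=1,\tag{14}$$

and the left side increases from zero with slope at least one. Equation (14) is that of [11], and $r_k$ is the rate it predicts for user $k$. Define

$$\phi_k(r)=\frac{e^r-1}{s_k}+1-e^{-r},\qquad\text{so that}\quad\sum_k\frac{x_k}{s_k}-M=\frac{\sum_k\phi_k(r_k)-M}{\eta}.\tag{15}$$

Let $\Psi(\mathbf r)=F(\mathbf x(\mathbf r))$, and let $\Phi(\mathbf r)=\Psi(\mathbf r)-\mathbf w^\top\mathbf r$. Problem (2) is exactly equivalent to

$$\underset{\mathbf r\ge\mathbf 0}{\text{maximize}}\quad\mathbf w^\top\mathbf r+\Phi(\mathbf r)\qquad\text{subject to}\quad\sum_k\phi_k(r_k)\le M.\tag{16}$$

Every feasible $\mathbf r$ has $\eta>0$. If the constraint is tight, then $M\eta=\sum_k(e^{r_k}-1)/s_k\ge M/(1+D)$.

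One can read $\phi_k(r)$ as the number of antennas that user $k$ consumes at rate $r$. When $s_k>1$, this function is concave near zero. That concavity is the source of the local maxima.

All the randomness in (16) lies in $\Phi$. For $R\ge1$, let $\mathcal D_R=\{\mathbf r\in[0,R]^K:\eta(\mathbf r)\ge1/R\}$.

*Proposition 1 (Random Remainder):* Fix $R\ge1$.

(a) $\sup_{\mathcal D_R}\big(|\Phi|+\|\nabla\Phi\|_1\big)=o(K)$.

(b) For every $\tau>0$ there is $\delta>0$ such that, for any deterministic $\bar{\mathbf r}\in\mathcal D_R$, w.h.p.

$$\|\nabla\Phi(\mathbf r)\|_\infty\le\tau\quad\text{and}\quad\|\nabla^2\Phi(\mathbf r)\|\le\tau$$

for all $\mathbf r\in\mathcal D_R$ with $\|\mathbf r-\bar{\mathbf r}\|_1\le\delta K$.

*Proof:* See Appendix B. ∎

Below, $R$ is always a sufficiently large constant.

*Lemma 2:* W.h.p., every limit of Algorithm 1 from a proper starting point yields $\mathbf r\in\mathcal D_R$ and $\omega\in[c,C]$ such that $\lim f_o=\Psi(\mathbf r)$, $\sum_k\phi_k(r_k)=M$, and

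$$\phi_k'(r_k)\ge\omega\big(w_k+\partial_k\Phi(\mathbf r)\big),\quad\text{with equality if }r_k>0.\tag{17}$$

*Proof:* Theorem 1 gives $0<\lambda=\sum_kq_k\le DK$, so all its conclusions apply. Let $\mathbf H=[\mathbf h_1,\dots,\mathbf h_K]$. Since $\chi_k\ge1$ and $w_k\ge1$,

$$\mathrm{tr}(\mathbf H^\dagger\boldsymbol\Sigma^{-1}\mathbf H)\le\sum_ka_k\le\sum_kT_k\le K+\|\mathbf H\|^2.$$

Also $\mathrm{tr}\,\boldsymbol\Sigma\le\lambda(M+\|\mathbf H\|^2)$. The Cauchy–Schwarz inequality gives

$$\|\mathbf H\|_F^4\le\mathrm{tr}(\mathbf H^\dagger\boldsymbol\Sigma^{-1}\mathbf H)\,\mathrm{tr}(\mathbf H^\dagger\boldsymbol\Sigma\mathbf H)\le\lambda\,(K+\|\mathbf H\|^2)\,\|\mathbf H\|^2\,(M+\|\mathbf H\|^2).$$

W.h.p. $\|\mathbf H\|^2\le CM$ and $\|\mathbf H\|_F^2\ge cKM$, so $\lambda\ge cM$. Hence $x_k\le C$. Since $\sum_kx_k/s_k=M$, the constraint in (16) is tight, and $\mathbf r\in\mathcal D_R$.

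Put $\mu=\lambda/M$. Condition (9) reads $\partial F/\partial x_k\le\mu/s_k$, with equality if $x_k>0$. Differentiate $F-\mu(\sum_jx_j/s_j-M)$ with respect to $r_k$. By the chain rule and complementary slackness, the result is $(\partial F/\partial x_k-\mu/s_k)e^{r_k}/\eta$. By (15), it is also $w_k+\partial_k\Phi-(\mu/\eta)\phi_k'(r_k)$. This proves (17) with $\omega=\eta/\mu$. ∎

### D. Global Optimality Above the Threshold

The function $\phi_k'(r)=e^r/s_k+e^{-r}$ is convex, $\phi_k'(0)=1+1/s_k$, and

$$(\phi_k'')^2=(\phi_k')^2-4/s_k,\qquad\phi_k=\phi_k''+1-1/s_k.\tag{18}$$

Let $\rho_k(p)$ be the largest $r\ge0$ with $\phi_k'(r)\le p$, or zero if there is none. It is nondecreasing in $p$. If $\rho_k(p)>0$, then (18) gives $\phi_k(\rho_k(p))=d(p,s_k)$. In all cases with $p\ge0$,

$$p-1-D\le\phi_k(\rho_k(p))\le p+1.$$

The antenna demand at level $\omega$ is $N(\omega)=\sum_k\phi_k(\rho_k(\omega w_k))$.

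*Proposition 2:* Fix $\varepsilon\in(0,1/2)$. Suppose that some $\omega_0\ge0$ satisfies the following conditions.

C1: For each $k$, either $s_k\le1-\varepsilon$ or $\omega_0w_k\ge1+1/s_k+\varepsilon$.

C2: $N(\omega_0)\le(1-\varepsilon)M$.

Then w.h.p. Algorithm 1 is globally optimal.

*Proof:* Call $r\ge0$ a *response* of user $k$ to $p$ if $\phi_k'(r)\ge p$, with equality if $r>0$. Every response is at most $\rho_k(p)$.

For $p\ge\omega_0w_k-\varepsilon/2$, the only response is $\rho_k(p)$, and $\phi_k''(\rho_k(p))\ge\varepsilon/2$. To see this, note first that if $s_k\le1-\varepsilon$, then $\phi_k''\ge\varepsilon$ everywhere. Otherwise $p\ge\phi_k'(0)+\varepsilon/2\ge2/\sqrt{s_k}+\varepsilon/2$. The convex function $\phi_k'$ then crosses the level $p$ exactly once, and (18) bounds its slope there. In particular, $\rho_k$ is $(2/\varepsilon)$-Lipschitz in this range of $p$.

It follows that $N$ is continuous on $[\omega_0,\infty)$. Choose $\bar\omega\in(\omega_0,C]$ with $N(\bar\omega)=M$, and put $\bar r_k=\rho_k(\bar\omega w_k)$. The point $\bar{\mathbf r}\in\mathcal D_R$ is deterministic.

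Let $(\mathbf r,\omega)$ be any pair as in Lemma 2. Then $r_k$ is a response to $p_k=\omega(w_k+\partial_k\Phi(\mathbf r))$. The error terms below are uniform over such pairs.

*Step 1: Most coordinates of $\mathbf r$ are close to those of $\bar{\mathbf r}$.* By Proposition 1(a), $p_k=\omega w_k+o(1)$ for all but $o(K)$ users. If $\omega<\omega_0$, these users have $r_k\le\rho_k(\omega_0w_k)+o(1)$. Then $M\le N(\omega_0)+o(K)$, contrary to C2.

Thus $\omega\ge\omega_0$, and these users have $r_k=\rho_k(\omega w_k)+o(1)$. Hence $N(\omega)=M+o(K)$. All the $\rho_k$ are nondecreasing and $\phi_k'\ge1/D$, so

$$\sum_k|\rho_k(\omega w_k)-\bar r_k|\le D\,|N(\omega)-N(\bar\omega)|=o(K).$$

Therefore $\|\mathbf r-\bar{\mathbf r}\|_1=o(K)$.

*Step 2: All coordinates are close.* Proposition 1(b) now gives $\|\nabla\Phi(\mathbf r)\|_\infty=o(1)$. Since $\sum_k\phi_k(\bar r_k)=M$ and $\bar{\mathbf r}$ is bounded, at least $cK$ users have $\bar r_k\ge c$. One of them has $r_k=\bar r_k+o(1)$. Comparing $\phi_k'(r_k)=p_k$ with $\phi_k'(\bar r_k)=\bar\omega w_k$ for this user gives $\omega=\bar\omega+o(1)$. The Lipschitz property of $\rho_k$ then yields $\|\mathbf r-\bar{\mathbf r}\|_\infty=o(1)$.

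*Step 3: There is only one such point.* Let $\mathcal Q=\{\mathbf r\ge\mathbf 0:\|\mathbf r-\bar{\mathbf r}\|_\infty\le\delta_1\}$. Choose the constant $\delta_1$ so small that $\mathcal Q\subset\mathcal D_R$, that $\phi_k''\ge\varepsilon/4$ on $\mathcal Q$, and that w.h.p. $\|\nabla^2\Phi\|\le\varepsilon/(32\bar\omega)$ on $\mathcal Q$. Let $\mathcal P$ be the feasible part of $\mathcal Q$.

By Step 2, w.h.p. every pair $(\mathbf r^\star,\omega)$ as in Lemma 2 has $\mathbf r^\star\in\mathcal P$ and $\omega\le2\bar\omega$. For $\mathbf r'\in\mathcal P$, strong convexity and (17) give

$$0\ge\sum_k\big(\phi_k(r_k')-\phi_k(r_k^\star)\big)\ge\omega\,\nabla\Psi(\mathbf r^\star)^\top(\mathbf r'-\mathbf r^\star)+\frac\varepsilon8\|\mathbf r'-\mathbf r^\star\|^2.\tag{19}$$

For $\mathbf r\in\mathcal P$, take any

$$\mathbf r^+\in\arg\max_{\mathbf r'\in\mathcal P}\ \nabla\Psi(\mathbf r)^\top\mathbf r'.\tag{20}$$

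Then $\nabla\Psi(\mathbf r)^\top(\mathbf r^+-\mathbf r^\star)\ge0$. Combining this with (19),

$$\frac{\varepsilon}{16\bar\omega}\|\mathbf r^+-\mathbf r^\star\|^2\le\big(\nabla\Phi(\mathbf r)-\nabla\Phi(\mathbf r^\star)\big)^\top(\mathbf r^+-\mathbf r^\star).$$

The Hessian bound gives

$$\|\mathbf r^+-\mathbf r^\star\|\le\tfrac12\|\mathbf r-\mathbf r^\star\|.\tag{21}$$

By (19), every point as in Lemma 2 is a fixed point of (20). By (21), there is only one.

Thus all proper starting points lead to the same value $\Psi(\mathbf r^\star)$. Since $f_o$ never decreases, this value bounds $f_o$ at every proper point. Proper points are dense in the feasible set, so $\Psi(\mathbf r^\star)=f^\star$. ∎

*Proof of Theorem 2(a):* Take $\omega_0=\omega_\star+4\varepsilon$. Condition C1 holds for large $K$.

As a function of $(\omega,s)$, the demand of one user equals $d(\omega,s)$ when $\omega\ge1+1/s$. It equals zero when $s\le1$ and $\omega\le1+1/s$. The two formulas agree on their overlap, so the demand is continuous on the union of these regions. This union contains every pair $(\omega_0,s_k)$ and every pair $(\omega_\star,s(\theta))$. Hence $N(\omega_0)/K$ has a limit, and this limit tends to $\alpha_\star$ as $\varepsilon\downarrow0$. Condition C2 follows for small $\varepsilon$. ∎

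*Proof of Theorem 3:* Apply Proposition 2 with a small $\varepsilon'$ and $\omega_0=2+3\varepsilon'$. Condition C1 holds because $w_k\ge1$. Condition C2 follows from $N(\omega_0)\le K+\omega_0\sum_kw_k$. ∎

The proof also gives a fast way to compute the optimum.

*Corollary 1 (Convergence Rate):* Under the hypotheses of Theorem 2(a) or Theorem 3, w.h.p. the iteration (20), started at $\bar{\mathbf r}$, comes within any $\epsilon\in(0,1)$ of $f^\star$ in $O(\log(K/\epsilon))$ steps.

To verify this, combine (21) with the bound $\|\nabla\Psi\|_\infty\le C$ on $\mathcal Q$. Each step needs one $M\times M$ matrix inversion, by (30) and (31) below. It then solves a separable convex problem with one coupling constraint, of water-filling type. Lemma 1 recovers the beamformers.

### E. Local Maxima Below the Threshold

*Proof of Theorem 2(b):* We construct a local maximum that serves too few users.

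*Step 1: Selection of users.* Since $\alpha_\star>0$, we have $s(0)>1$. Let $\theta_1=\sup\{\theta:s(\theta)>1\}$, so that $s(\theta_1)=\max\{1,s(1)\}$. Consider

$$\Gamma_\varepsilon(\theta)=\int_0^\theta d\big(1+1/s(\theta)-\varepsilon,\ s(t)\big)\,\mathrm dt.$$

The function $\Gamma_0$ is continuous on $[0,\theta_1]$, and $\Gamma_0(\theta_1)=\alpha_\star$. Choose $\theta_0<\theta_1$ with $\Gamma_0(\theta_0)>\alpha$.

For every $\sigma>1$, we have $1+1/\sigma>2/\sqrt\sigma$ and $(1+1/\sigma)\log\sigma>2(1-1/\sigma)$. For small $\varepsilon>0$, both inequalities persist on $[s(\theta_0),s(0)]$ with $1+1/\sigma-\varepsilon$ in place of $1+1/\sigma$, and $\Gamma_\varepsilon(\theta_0)>\alpha$. By the intermediate value theorem, there is $\bar\theta\in(0,\theta_0)$ such that $\sigma=s(\bar\theta)$ and $\bar\omega=1+1/\sigma-\varepsilon$ satisfy

$$\int_0^{\bar\theta}d(\bar\omega,s(t))\,\mathrm dt=\alpha,\qquad\bar\omega>\frac2{\sqrt\sigma},\qquad\bar\omega\log\sigma>2\Big(1-\frac1\sigma\Big).\tag{22}$$

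Let $\mathcal S=\{k:k\le\bar\theta K\}$. Put $\bar r_k=\rho_k(\bar\omega)$ for $k\in\mathcal S$, and $\bar r_k=0$ otherwise. For large $K$, (18) and (22) give:

- $\phi_k'(\bar r_k)=\bar\omega$, $\phi_k''(\bar r_k)\ge c$, and $\bar r_k\ge c$ for $k\in\mathcal S$;
- $\phi_k'(0)\ge\bar\omega+\varepsilon/2$ for $k\notin\mathcal S$;
- $\sum_k\phi_k(\bar r_k)=M+o(K)$, and hence $\bar{\mathbf r}\in\mathcal D_R$.

*Step 2: A strict local maximizer.* Let $\mathbf r^\circ$ maximize $\Psi$ over the feasible points with $|r_k-\bar r_k|\le\delta_1$ on $\mathcal S$ and $r_k=0$ off $\mathcal S$. Here $\delta_1$ is a small constant, so that $\phi_k''\ge c$ on these intervals.

Lowering the positive entries of $\bar{\mathbf r}$ by $o(1)$ gives a feasible point. By Proposition 1(a), therefore, $\sum_kr_k^\circ\ge\sum_k\bar r_k-o(K)$. On the other hand,

$$o(K)\ge\sum_k\big(\phi_k(r_k^\circ)-\phi_k(\bar r_k)\big)\ge\bar\omega\sum_k(r_k^\circ-\bar r_k)+c\|\mathbf r^\circ-\bar{\mathbf r}\|^2.$$

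Thus $\|\mathbf r^\circ-\bar{\mathbf r}\|^2=o(K)$, and so $\|\mathbf r^\circ-\bar{\mathbf r}\|_1=o(K)$. By Proposition 1(b), $\|\nabla\Phi(\mathbf r^\circ)\|_\infty$ and $\|\nabla^2\Phi(\mathbf r^\circ)\|$ are $o(1)$.

The restricted constraint set is convex and has a Slater point, so the constraint $\sum_k\phi_k\le M$ has a Lagrange multiplier $\kappa\ge0$. Some $k\in\mathcal S$ has $r_k^\circ=\bar r_k+o(1)$, and its first-order condition gives $\kappa=1/\bar\omega+o(1)$. Since $\phi_k'(\bar r_k+\delta_1)\ge\bar\omega+c\delta_1$ and $\phi_k'(\bar r_k-\delta_1)\le\bar\omega-c\delta_1$, no $r_k^\circ$ with $k\in\mathcal S$ lies at an end of its interval.

Consequently, at $\mathbf r^\circ$ the Lagrangian $\Psi-\kappa\sum_k\phi_k$ has zero gradient and negative definite Hessian in the coordinates of $\mathcal S$. Its partial derivatives in the other coordinates are negative. The constraint is tight because $\kappa>0$. Hence $\mathbf r^\circ$ is a strict local maximizer of (16), with $\Psi(\mathbf r^\circ)=\sum_k\bar r_k+o(K)$.

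*Step 3: It is suboptimal.* Start from $\bar{\mathbf r}$, and give rate $\log\sigma$ to the first $\lfloor\tau K\rfloor$ users outside $\mathcal S$, where $\tau$ is a small constant. By the last inequality in (22), each of them increases $\bar\omega r_k-\phi_k(r_k)$ by at least $c$.

Restore $\sum_k\phi_k=M$ by lowering the rates in $\mathcal S$ by a common amount $O(\tau)$. Since $\phi_k'(\bar r_k)=\bar\omega$, this changes each $\bar\omega r_k-\phi_k(r_k)$ by $O(\tau^2)$. In total, $\bar\omega\sum_kr_k$ increases by at least $(c\tau-C\tau^2)K-o(K)$. Proposition 1(a) gives $f^\star\ge\Psi(\mathbf r^\circ)+cK$.

*Step 4: It attracts the algorithm.* Let $\boldsymbol\gamma^\circ$ be the SINR vector corresponding to $\mathbf r^\circ$ under Lemma 1. For some $\varrho>0$, it is the unique maximizer of the sum rate among achievable SINR vectors within distance $\varrho$. Let $\mathcal O$ be the compact set of feasible $\mathbf V$ with SINR vector $\boldsymbol\gamma^\circ$.

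Each point of $\mathcal O$ is a local maximizer of (2). Its multiplier is positive, because scaling up $\mathbf V$ increases $f_o$ at a positive rate. Its first-order condition is (5), so it is a fixed point of Algorithm 1. The iteration map is continuous there, by Step 2 of Appendix A.

The sets

$$\mathcal U_\tau=\{\text{feasible }\mathbf V:\ \|\boldsymbol\gamma(\mathbf V)-\boldsymbol\gamma^\circ\|\le\varrho,\ f_o(\mathbf V)>\Psi(\mathbf r^\circ)-\tau\}$$

are relative neighborhoods of $\mathcal O$ that shrink to $\mathcal O$ as $\tau\downarrow0$. For small $\tau$, one iteration from $\mathcal U_\tau$ therefore keeps the SINR vector within $\varrho$ of $\boldsymbol\gamma^\circ$. It also does not decrease $f_o$. Thus $\mathcal U_\tau$ is invariant. It contains an open set of proper points, and $f_o\le\Psi(\mathbf r^\circ)$ on it. ∎

## IV. Multi-Cell Beamforming

### A. Problem Statement

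Now let $L$ be arbitrary, with $n$ users in each cell and $1\le w_k\le D$. Put $\nu_{jb}=\|\mathbf h_{jb}\|^2$ and $\nu_j=\|\mathbf h_j\|^2$. Let $\mathbf E_b$ be the $K\times K$ matrix with zero diagonal and

$$[\mathbf E_b]_{ij}=\frac{\mathbf h_{ib}^\dagger\mathbf h_{jb}}{\sqrt{(n+\nu_{ib})(n+\nu_{jb})}},\quad i\ne j.\tag{23}$$

The term $n$ discounts users that hear BS $b$ only weakly, so $K$ may greatly exceed $M$. Consider three conditions.

A1: *(Coverage)* $\nu_k\ge n/D$ for all $k$.

A2: *(Cellular Geometry)* $\sum_{b'}\big\|\sum_{k\in\mathcal K_b}\mathbf h_{kb'}\mathbf h_{kb'}^\dagger/\nu_k\big\|\le D$ for all $b$.

A3: *(Near Orthogonality)* $\|\mathbf E_b\|\le\delta$ for all $b$, and $\sum_b\sum_i|[\mathbf E_b]_{ji}|^2\le\delta$ for all $j$.

These conditions allow arbitrarily high SNR, and they allow cross links as strong as the direct links.

*Theorem 4 (Multi-Cell Global Optimality):* For every $D\ge1$ there is $\delta>0$, depending only on $D$, such that Algorithm 1 is globally optimal whenever A1–A3 hold.

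### B. Concavity of the Dual Uplink

*Lemma 3:* Assume A1–A3 with $\delta$ sufficiently small. If $n/(8D)\le\lambda_b\le nD$ for all $b$, then $F_{\boldsymbol\lambda}$ is concave on $[0,D]^K$, and $a_k\ge\nu_k/(2\lambda_{b(k)})$ there.

*Proof:* Fix a BS and suppress its index. Put $W_j=n+\nu_{jb}$ and $p_j=1/(\lambda+q_j\nu_{jb})$. Let $\mathbf W,\mathbf P,\mathbf Q$ be the diagonal matrices formed from $W_j,p_j,q_j$, and let $\mathbf H=[\mathbf h_{1b},\dots,\mathbf h_{Kb}]$.

The Gram matrix is $\mathbf H^\dagger\mathbf H=\mathrm{diag}(\nu_{jb})+\mathbf W^{1/2}\mathbf E\mathbf W^{1/2}$. Substituting it into $\mathbf A:=\mathbf H^\dagger\boldsymbol\Sigma^{-1}\mathbf H=\mathbf H^\dagger\mathbf H(\lambda\mathbf I+\mathbf Q\mathbf H^\dagger\mathbf H)^{-1}$ gives

$$\mathbf A=\mathrm{diag}(\nu_{jb}p_j)+\lambda\mathbf P\mathbf W^{1/2}\tilde{\mathbf E}\mathbf W^{1/2}\mathbf P,\qquad\tilde{\mathbf E}=\mathbf E(\mathbf I+\mathbf P\mathbf Q\mathbf W\mathbf E)^{-1}.\tag{24}$$

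Here $p_jq_jW_j\le\max\{1,q_jn/\lambda\}\le8D^2$. For small $\delta$, therefore, $\|\tilde{\mathbf E}\|\le2\delta$, and each row of $\tilde{\mathbf E}$ has at most twice the norm of the corresponding row of $\mathbf E$.

Let $k$ be served by this BS, and put $m_k=1/(1+q_ka_k)=1-q_kA_{kk}$. By A1, $W_k\le(1+D)\nu_k$. Since $\lambda p_k\le1$, (24) gives

$$A_{kk}=\nu_kp_k(1+O(\delta)),\qquad m_k=\lambda p_k(1+O(\delta)),\qquad a_k=\frac{A_{kk}}{m_k}=\frac{\nu_k}\lambda(1+O(\delta)).$$

This proves the bound on $a_k$.

Next, use primes for derivatives in a direction $\mathbf u\in\mathbb R^K$. Put

$$\boldsymbol\Sigma_0=\boldsymbol\Sigma-q_k\mathbf h_k\mathbf h_k^\dagger,\qquad\mathbf t=\boldsymbol\Sigma_0^{-1}\mathbf h_k,\qquad\mathbf U=\sum_{j\ne k}u_j\mathbf h_{jb}\mathbf h_{jb}^\dagger.$$

Then $a_k'=-\mathbf t^\dagger\mathbf U\mathbf t$ and $a_k''=2\mathbf t^\dagger\mathbf U\boldsymbol\Sigma_0^{-1}\mathbf U\mathbf t$. The Cauchy–Schwarz inequality gives $2(a_k')^2\le a_ka_k''$. With $\zeta_k=u_kA_{kk}$, it follows that

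$$\begin{aligned}\big(\log(1+q_ka_k)\big)''&=-\zeta_k^2+2m_k\zeta_k\frac{a_k'}{a_k}+(1-m_k)\frac{a_k''}{a_k}-(1-m_k)^2\Big(\frac{a_k'}{a_k}\Big)^2\\&\le-\frac{\zeta_k^2}2+(m_k^2+1-m_k)\frac{a_k''}{a_k}\ \le\ -\frac{\zeta_k^2}2+\frac{a_k''}{a_k}.\end{aligned}\tag{25}$$

We have $\mathbf U\mathbf t=m_k^{-1}\sum_{j\ne k}u_jA_{jk}\mathbf h_{jb}$. By (24) with $q_k$ set to zero, the matrix $\mathbf H^\dagger\boldsymbol\Sigma_0^{-1}\mathbf H$ is at most $2\,\mathrm{diag}(W_jp_j)$ on the coordinates $j\ne k$. Using (24) once more for $A_{jk}$,

$$\frac{a_k''}{a_k}\le\frac4{a_km_k^2}\sum_{j\ne k}u_j^2W_jp_j|A_{jk}|^2\le C\sum_j(u_jW_jp_j)^2|\tilde E_{jk}|^2.\tag{26}$$

It remains to compare $|u_j|W_jp_j$ with $|\zeta_j|$, which is defined at the BS serving user $j$. Let $\pi(\nu)=\nu/(n+q_j\nu)$. Condition A1 gives $\pi(\nu_j)\ge1/(2D)$. Condition A2 gives $\nu_{jb}\le D\nu_j$, and hence $\pi(\nu_{jb})\le D\pi(\nu_j)$. Therefore

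$$W_jp_j\le8D\big(1+\pi(\nu_{jb})\big)\le C\pi(\nu_j),\qquad|\zeta_j|\ge\frac{|u_j|\pi(\nu_j)}{2D}.$$

Multiply (25) by $w_k$ and sum over all users of all cells. By (26) and A3,

$$F_{\boldsymbol\lambda}''\le\Big(-\frac12+C\delta\Big)\sum_j\zeta_j^2\le0.\qquad∎$$

*Proof of Theorem 4:* By (4), all iterates have $\mathbf q\in[0,D]^K$.

Suppose that the limit of some $\lambda_b$ is below $n/(8D)$. The quantity $a_k$ depends on $\boldsymbol\lambda$ only through $\lambda_{b(k)}$, and it decreases in that variable. By Lemma 3, all late iterates then have $a_k\ge4D\nu_k/n$ for $k\in\mathcal K_b$. By A1, A2, and the power constraints, $\sum_{k\in\mathcal K_b}T_k/\nu_k\le2D$. Hence $\sum_{k\in\mathcal K_b}\chi_k\le n/2$, which contradicts (8).

Thus all the conclusions of Theorem 1 apply, and the limit $(\mathbf V^\star,\mathbf q^\star,\boldsymbol\lambda)$ has $n/(8D)\le\lambda_b\le nD$. By (9) and Lemma 3, $\mathbf q^\star$ maximizes $F_{\boldsymbol\lambda}(\mathbf q)-\sum_kq_k$ over $[0,D]^K$. It also maximizes this function over all $\mathbf q\ge\mathbf 0$, because $\partial F_{\boldsymbol\lambda}/\partial q_k<w_k/q_k\le1$ whenever $q_k\ge D$.

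Any feasible $\mathbf V$ satisfies $\sum_k\lambda_{b(k)}\|\mathbf v_k\|^2\le\sum_b\lambda_b=\sum_kq_k^\star$. Lemma 1 provides $\mathbf q$ with $\sum_kq_k\le\sum_kq_k^\star$ and $f_o(\mathbf V)=F_{\boldsymbol\lambda}(\mathbf q)$. Therefore $f_o(\mathbf V)\le F_{\boldsymbol\lambda}(\mathbf q^\star)=f_o(\mathbf V^\star)$. ∎

### C. Rayleigh Fading

Let $\mathbf h_{jb}=\sqrt{\beta_{jb}}\,\mathbf g_{jb}$, with independent $\mathbf g_{jb}\sim\mathcal{CN}(\mathbf 0,\mathbf I/M)$. Put $t_{jb}=\beta_{jb}/(n+\beta_{jb})$. Let $\ell\ge1$ satisfy

$$\sum_bt_{jb}\le\ell,\ \forall j,\qquad\sum_jt_{jb}\le n\ell,\ \forall b.$$

Thus $\ell$ measures the number of cells within radio range. The choice $\ell=L$ is always valid.

*Corollary 2:* Suppose that $\beta_{k,b(k)}\ge n/D$ for all $k$, and that $\sum_{b'}\max_{k\in\mathcal K_b}\beta_{kb'}/\beta_{kb}\le D$ for all $b$. There is $C$, depending only on $D$, such that for every $\epsilon\in(0,1)$, Algorithm 1 is globally optimal with probability at least $1-\epsilon$ whenever

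$$M\ge C\ell\big(n\ell+\log(K/\epsilon)\big).$$

*Proof:* Put $\tau=\log(C_1K^2/\epsilon)$ for a large absolute constant $C_1$. We use $O(K^2)$ estimates, each of which fails with probability $O(e^{-\tau})$.

By the standard Gaussian norm bounds [21], all $\|\mathbf g_{jb}\|^2$ lie in $[1/2,2]$, and all matrices $[\mathbf g_{kb'}]_{k\in\mathcal K_b}$ have norm at most 3. These give A1 and A2 with $18D$ in place of $D$.

The matrix $\mathbf E_b$ is obtained from the off-diagonal part of $\big[\sqrt{t_{ib}t_{jb}}\,\mathbf g_{ib}^\dagger\mathbf g_{jb}\big]_{ij}$ by scaling rows and columns by factors of at most $\sqrt2$. This last matrix is the sample covariance of $M$ Gaussian vectors with covariance $\mathrm{diag}(t_{jb})$.

By [22], for a Gaussian covariance $\mathbf T$ with $\|\mathbf T\|\le1$ and $M\ge\mathrm{tr}\,\mathbf T+\tau$, the sample covariance is within $C\sqrt{(\mathrm{tr}\,\mathbf T+\tau)/M}$ of $\mathbf T$ in spectral norm, with probability at least $1-e^{-\tau}$. The complex case follows by stacking real and imaginary parts. Hence $\|\mathbf E_b\|\le C\sqrt{(n\ell+\tau)/M}$.

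Given $\mathbf g_{jb}$, the variables $M|\mathbf g_{jb}^\dagger\mathbf g_{ib}|^2/\|\mathbf g_{jb}\|^2$, $i\ne j$, are independent unit exponentials. A unit exponential $X$ satisfies $\mathbb Ee^{tX/2}\le e^t$ for $0\le t\le1$. So their sum with weights $t_{ib}$ is at most $2(n\ell+\tau)$, with probability at least $1-e^{-\tau}$. It follows that $\sum_b\sum_i|[\mathbf E_b]_{ji}|^2\le16\ell(n\ell+\tau)/M$. Thus A3 holds, and Theorem 4 applies. ∎

For example, take a hexagonal layout with path-loss exponent above two, bounded shadowing, and a fixed cell-edge value of $\beta_{k,b(k)}/n$. Then $D$ and $\ell$ do not depend on the number of cells, and $M\ge C(n+\log(L/\epsilon))$ antennas suffice.

## V. Conclusion

Closed-form FP, known so far as a method for finding stationary points, solves the downlink beamforming problem globally once there are enough antennas. In a large Rayleigh fading cell, the required number of antennas per user is exactly $\alpha_\star$, which is always below three. In multi-cell networks, a number proportional to the local user load, plus a logarithmic term, is sufficient.

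The results assume single-antenna users. The threshold is asymptotic, and the multi-cell constants are not sharp. The iteration bound in Corollary 1 is for the update (20), not for Algorithm 1. Below the threshold, it remains open whether another efficient method finds the exact optimum on typical channels.

## Appendix A: Proof of Theorem 1

In this appendix, constants may depend on the channels and on the starting point. All iterates $(\mathbf V,\boldsymbol\gamma,\mathbf y)$ are bounded.

*Step 1: Convergence of $(\boldsymbol\gamma,\mathbf y)$.* Let $\hat\gamma_k$ be the SINR of $\mathbf V$, and put $\varrho_k=(1+\gamma_k)/(1+\hat\gamma_k)$. Completing the square in (3) gives

$$f_o(\mathbf V)-f_q(\mathbf V,\boldsymbol\gamma,\mathbf y)=\sum_k\Big(T_k\Big|y_k-\sqrt{w_k(1+\gamma_k)}\frac{z_k}{T_k}\Big|^2+w_k(\varrho_k-1-\log\varrho_k)\Big).\tag{27}$$

Put $X^t=(\mathbf V^{t+1},\boldsymbol\gamma^t,\mathbf y^t)$ and $\Delta_t=\|(\boldsymbol\gamma^{t+1},\mathbf y^{t+1})-(\boldsymbol\gamma^t,\mathbf y^t)\|$. By (27),

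$$f_q(X^{t+1})\ge f_o(\mathbf V^{t+1})\ge f_q(X^t)+c\Delta_t^2.\tag{28}$$

Let $\varphi$ equal $-f_q$ when $\mathbf V$ is feasible and all $\gamma_k\ge-1/2$, and $+\infty$ otherwise. The point $X^t$ is optimal in $\mathbf V$. The gradient of $f_q$ in $(\boldsymbol\gamma,\mathbf y)$ is locally Lipschitz and vanishes at $(\mathbf V^{t+1},\boldsymbol\gamma^{t+1},\mathbf y^{t+1})$. Hence $\mathrm{dist}(\mathbf 0,\partial\varphi(X^t))\le C\Delta_t$, and $\Delta_t\to0$ by (28).

We use the Łojasiewicz inequality of [17, Theorem 3.1]. If $\varphi$ is subanalytic, has a closed domain, and is continuous on it, then near any critical point $X^\circ$ there are $\vartheta\in[0,1)$ and $C$ with

$$|\varphi(X)-\varphi(X^\circ)|^\vartheta\le C\,\mathrm{dist}(\mathbf 0,\partial\varphi(X)).$$

The limit points of $X^t$ form a compact set of critical points on which $\varphi$ is constant. Let $\xi_t=\lim_\tau f_q(X^\tau)-f_q(X^t)\ge0$. A finite cover gives $\vartheta\in(0,1)$ with $\xi_t^\vartheta\le C\Delta_t$ for large $t$. If $\xi_t>0$, then (28) yields

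$$\xi_t^{1-\vartheta}-\xi_{t+1}^{1-\vartheta}\ge(1-\vartheta)\xi_t^{-\vartheta}(\xi_t-\xi_{t+1})\ge c\Delta_t.$$

If $\xi_t=0$, then $\Delta_t=0$. Thus $\sum_t\Delta_t<\infty$, and $\boldsymbol\gamma,\mathbf y,\mathbf q$ converge.

*Step 2: Convergence of $\boldsymbol\lambda$.* For each fixed $\lambda>0$, the power of BS $b$ under (5) converges to a limit $P_b(\lambda)$. This function tends to zero at infinity, and it is either strictly decreasing or identically zero. Let $\lambda_b^\star=\inf\{\lambda>0:P_b(\lambda)\le1\}$.

For $\lambda>\lambda_b^\star$ we have $P_b(\lambda)<1$, so eventually $\lambda_b^t\le\lambda$. For $0<\lambda<\lambda_b^\star$ we have $P_b(\lambda)>1$, so eventually $\lambda_b^t\ge\lambda$. Hence $\lambda_b^t\to\lambda_b^\star$.

The argument uses only the convergence of $(\boldsymbol\gamma,\mathbf y)$. It therefore also shows that the update (5) is continuous wherever all multipliers are positive.

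Multiply the equation $\boldsymbol\Sigma_{b(k)}\mathbf v_k=\sqrt{w_k(1+\gamma_k)}\,y_k\mathbf h_k$ by $\mathbf v_k^\dagger$ and sum over $k$. Complementary slackness gives

$$\sum_b\lambda_b^t+\sum_kq_k^t(T_k^{t+1}-1)=\sum_k\sqrt{w_k(1+\gamma_k^t)}\,y_k^t\,\bar z_k^{t+1}.$$

Replacing $(\boldsymbol\gamma^t,\mathbf y^t,\mathbf q^t)$ by their values at $t+1$ causes an error $o(1)$. By (4), both $\sum_kq_kT_k$ and the right side then equal $\sum_kw_k\gamma_k$. So $\sum_b\lambda_b=\sum_kq_k$ in the limit. This sum is positive, since $f_o(\mathbf V^t)\ge f_o(\mathbf V^0)>0$.

*Step 3: Proof of (8).* Use $\mathbf h_k^\dagger\boldsymbol\Sigma_{b(k)}^{-1}\mathbf h_k=1/(q_k+1/a_k)$ in (5). By induction, $z_k$ stays nonzero and

$$\frac{z_k^t}{z_k^{t+1}}=\frac{\gamma_k^t+\chi_k^t}{1+\gamma_k^t}.\tag{29}$$

By the inequality of arithmetic and geometric means, the average of the right side over the first $t$ iterations is at least $(|z_k^0|/\|\mathbf h_k\|)^{1/t}$. This tends to one. Since $\gamma_k^t$ converges and $\chi_k^t\ge0$, (8) follows.

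*Step 4: Positive multipliers.* Suppose that all the limits $\lambda_b$ are positive. Then $\mathbf V$ and $\chi_k$ converge, and (8) gives $\chi_k\ge1$. By (29), $\chi_k=1$ if $z_k\ne0$. Since $q_ka_k=\gamma_k/\chi_k$, we get $q_ka_k=\gamma_k$ for all $k$. Hence $F_{\boldsymbol\lambda}(\mathbf q)=f_o(\mathbf V)$.

Differentiating (6) and substituting (5) gives

$$\frac{\partial F_{\boldsymbol\lambda}}{\partial q_j}=\frac{w_ja_j}{1+\gamma_j}-\sum_{k\ne j}w_kq_k(1+\gamma_k)\big|\mathbf h_{j,b(k)}^\dagger\boldsymbol\Sigma_{b(k)}^{-1}\mathbf h_k\big|^2=\frac{1+I_j}{\chi_j}-I_j.$$

This proves (9). Finally, every power constraint is tight, so

$$\lambda_b\le\sum_{k\in\mathcal K_b}\big(\mathbf v_k^\dagger\boldsymbol\Sigma_b\mathbf v_k-q_k|z_k|^2\big)=\sum_{k\in\mathcal K_b}\frac{w_k\gamma_k}{1+\gamma_k}\le\sum_{k\in\mathcal K_b}w_k.\qquad∎$$

## Appendix B: Proof of Proposition 1

Constants here depend only on $D$ and $R$. Let $\mathbf G=[\mathbf g_1,\dots,\mathbf g_K]$. We use three standard facts [21].

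- The event $\mathcal E=\{\|\mathbf G\|\le C_0\}$ fails with probability at most $e^{-cM}$, for a suitable constant $C_0$.
- If $\mathbf B$ is Hermitian and independent of $\mathbf g_j$, with $\|\mathbf B\|\le C$, then $|\mathbf g_j^\dagger\mathbf B\mathbf g_j-\mathrm{tr}\,\mathbf B/M|>t$ has probability at most $2e^{-ct^2M}$ for $t\le1$.
- A function of $\mathbf G$ that is $\Lambda$-Lipschitz in Frobenius norm deviates from its median by more than $t$ with probability at most $2e^{-cMt^2/\Lambda^2}$.

Put $\mathbf S=(\mathbf I+\mathbf G\,\mathrm{diag}(\mathbf x)\mathbf G^\dagger)^{-1}$ and $\mathbf A=\mathbf G^\dagger\mathbf S\mathbf G$. Then $1-x_kA_{kk}=1/(1+x_k\hat a_k)$ and $F=-\sum_kw_k\log(1-x_kA_{kk})$. Differentiation gives

$$\frac{\partial F}{\partial x_j}=w_jA_{jj}-\sum_{k\ne j}\frac{w_kx_kA_{jk}A_{kj}}{1-x_kA_{kk}},\tag{30}$$

$$\partial_j\Phi=\frac{e^{r_j}}\eta\frac{\partial F}{\partial x_j}+\frac{e^{-r_j}}{M\eta}\sum_kx_k\frac{\partial F}{\partial x_k}-w_j.\tag{31}$$

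*Step 1: Smoothness.* Work on $\mathcal E$, and let $\mathbf r\in\mathcal D_R$. Consider complex perturbations of $\mathbf r$ of $\ell_\infty$-norm at most a small constant $\varrho$. They change $\eta$ and each $x_k$ by $O(\varrho)$. By a Neumann series, they change $\mathbf A$ by $O(\varrho)$ in spectral norm. So $1-x_kA_{kk}$ stays close to its real value, which is at least $c$.

Hence $\Phi$ is holomorphic on this polydisc. Since $\sum_k|A_{jk}A_{kj}|\le\|\mathbf A\|^2$, (30) and (31) give $\|\nabla\Phi\|_\infty\le C$ there. Write $\mathbf J=\nabla^2\Phi(\mathbf r)$. For $\|\mathbf u\|_\infty\le1$ and $0<t\le\varrho/2$, Cauchy's estimates along the line $\mathbf r+t\mathbf u$ give

$$\begin{gathered}\|\mathbf J\mathbf u\|_\infty\le C,\qquad\|\nabla\Phi(\mathbf r+t\mathbf u)-\nabla\Phi(\mathbf r)-t\mathbf J\mathbf u\|_\infty\le Ct^2,\\|\Phi(\mathbf r+t\mathbf u)-\Phi(\mathbf r)-t\mathbf u^\top\nabla\Phi(\mathbf r)|\le Ct^2K.\end{gathered}\tag{32}$$

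If $\mathbf u\in[0,1]^K$ and $t$ is small, then $\mathbf r+t\mathbf u\in\mathcal D_{2R}$.

*Step 2: A fixed point $\mathbf r$.* Fix $\mathbf r\in\mathcal D_R$ and a small $t>0$. We show that, for large $K$ and with probability at least $1-e^{-ct^2M}$,

$$|\Phi(\mathbf r)|\le CtK,\qquad\max_j|\partial_j\Phi(\mathbf r)-e^{-r_j}Z|\le Ct,\tag{33}$$

for some random number $Z$ that does not depend on $j$.

Let $\mathbf S_j$ be $\mathbf S$ with $x_j$ set to zero. The difference $\mathbf S-\mathbf S_j$ has rank and norm at most one. So $\hat a_j=\mathbf g_j^\dagger\mathbf S_j\mathbf g_j=\hat\eta+O(t)$ for all $j$, where $\hat\eta=\mathrm{tr}\,\mathbf S/M$. Taking the trace of $\mathbf S\mathbf S^{-1}=\mathbf I$ gives

$$\hat\eta+\frac1M\sum_k\frac{x_k\hat a_k}{1+x_k\hat a_k}=1.$$

Comparison with (14) gives $\hat\eta=\eta+O(t)$. Hence $1+x_k\hat a_k=e^{r_k}+O(t)$, which proves the first bound in (33).

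Next, $A_{jk}=\mathbf g_j^\dagger\mathbf S_j\mathbf g_k/(1+x_j\hat a_j)$. Thus (30) becomes

$$\frac{\partial F}{\partial x_j}=w_j\eta e^{-r_j}-e^{-2r_j}\mathbf g_j^\dagger\mathbf B_j\mathbf g_j+O(t),\qquad\mathbf B_j=\mathbf S_j\Big(\sum_{k\ne j}w_kx_ke^{r_k}\mathbf g_k\mathbf g_k^\dagger\Big)\mathbf S_j.$$

The matrix $\mathbf B_j$ is independent of $\mathbf g_j$. Its norm is bounded whenever the other columns of $\mathbf G$ form a matrix of norm at most $C_0$. Define $\mathbf B$ by the same formula, with $\mathbf S$ and the full sum. On $\mathcal E$, the difference $\mathbf B-\mathbf B_j$ has rank at most three and bounded norm. Therefore $\mathbf g_j^\dagger\mathbf B_j\mathbf g_j=\mathrm{tr}\,\mathbf B/M+O(t)$ for all $j$. Substitution into (31) proves the second bound in (33).

*Step 3: Part (a).* For fixed $\mathbf r$, the map $\mathbf G\mapsto\mathbf A$ is $C$-Lipschitz in Frobenius norm on the convex set $\mathcal E$. So $\Phi(\mathbf r)$ is $C\sqrt K$-Lipschitz there. Extend it to all matrices with the same Lipschitz constant. By (33), the median of the extension is $O(tK)$. Thus

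$$\Pr\{\mathcal E,\ |\Phi(\mathbf r)|>CtK\}\le2e^{-ct^2KM}.$$

The set $\mathcal D_R$ has an $\ell_\infty$-net of radius $t$ with at most $(C/t)^K$ points. A union bound and Step 1 show that w.h.p. $\sup_{\mathcal D_R}|\Phi|\le CtK$. Since $t$ is arbitrary, the supremum is $o(K)$.

Apply this on $\mathcal D_{2R}$ and use the last estimate in (32). Uniformly over $\mathbf r\in\mathcal D_R$ and $\mathbf u\in\{0,1\}^K$, we get $|\mathbf u^\top\nabla\Phi(\mathbf r)|\le o(K)/t+CtK$. Taking $\mathbf u$ to indicate the positive entries of the gradient, and then its negative entries, proves part (a).

*Step 4: The gradient in part (b).* Fix a small $t$. A point within $\ell_1$-distance $\delta K$ of $\bar{\mathbf r}$ differs from $\bar{\mathbf r}$ by more than $t$ in at most $\delta K/t$ coordinates. Specify these coordinates, and an interval of length $t$ for each. This covers the set in part (b) by at most $e^{\varepsilon(\delta)K}$ cells of $\ell_\infty$-diameter $2t$, where $\varepsilon(\delta)\to0$ as $\delta\to0$.

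Choose one point of the set from each cell that meets it. For small $\delta$, a union bound shows that w.h.p. (33) holds at all the chosen points. At each of them, summing over $j$ and using part (a) gives $e^{-R}|Z|\le Ct$. Hence $\|\nabla\Phi\|_\infty\le Ct$ at these points. By (32), the same bound holds throughout the set, with a larger $C$.

*Step 5: The Hessian in part (b).* Let $\tau_1>0$ be small. By Step 4, choose $\delta$ such that w.h.p. $\|\nabla\Phi\|_\infty\le\tau_1$ at all points of $\mathcal D_{2R}$ within $\ell_1$-distance $2\delta K$ of $\bar{\mathbf r}$. Let $\mathbf r\in\mathcal D_R$ be within distance $\delta K$ of $\bar{\mathbf r}$. We bound $\mathbf J$ separately on sparse vectors and on flat vectors.

Suppose that $\mathbf u\in[0,1]^K$ has at most $\delta K$ nonzero entries. Then (32) with $t=\sqrt{\tau_1}$ gives $\|\mathbf J\mathbf u\|_\infty\le C\sqrt{\tau_1}$. So every submatrix of $\mathbf J$ formed by at most $\delta K$ columns has absolute row sums at most $C\sqrt{\tau_1}$. Its absolute column sums are at most $C$, by (32) and the symmetry of $\mathbf J$. Its spectral norm is therefore at most $C\tau_1^{1/4}$.

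For arbitrary $\mathbf u\in[0,1]^K$, part (a) and (32) give $\|\mathbf J\mathbf u\|_1\le o(K)/t+CtK$ for every small $t$. Hence $\|\mathbf J\mathbf u\|^2\le\|\mathbf J\mathbf u\|_1\|\mathbf J\mathbf u\|_\infty=o(K)$, uniformly in $\mathbf r$ and $\mathbf u$. Splitting into positive and negative parts gives $\|\mathbf J\mathbf u\|=o(\sqrt K)\|\mathbf u\|_\infty$ for all real $\mathbf u$.

Every unit vector is the sum of a vector of norm at most one with at most $\delta K$ nonzero entries and a vector with $\ell_\infty$-norm at most $(\delta K)^{-1/2}$. Thus $\|\mathbf J\|\le C\tau_1^{1/4}+o(1)$. Taking $\tau_1$ small completes the proof. ∎
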